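\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{A Superlinearly-Convergent Stochastic Quasi-Newton Algorithm with the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal superlinear rate for minimizing an average of $N$ smooth, strongly convex functions on $\R^d$ from gradients and Hessian-vector products of the summands. We give a stochastic quasi-Newton algorithm that, near the optimum, reduces the objective error by a factor of roughly $(d/T)^{T/N}$ in $T$ queries. Its fast phase begins after $\widetilde O(N+d)$ queries, where earlier bounds need order $Nd$. The condition number $\kappa$ enters only logarithmically, and the memory is $O(d^2)$ for every $N$. We prove a matching lower bound for all randomized algorithms. Over a wide range of parameters, the best possible error is $(\min\{\kappa/N,\,d/T\})^{(1+o(1))T/N}$, including the constant in the exponent.
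\end{abstract}

\section{Introduction}

Fitting a model to data often comes down to the problem
\begin{equation}\label{eq:erm}
  \min_{w\in\R^d} f(w)=\frac1N\sum_{i=1}^N f_i(w),
\end{equation}
in which $N$ and $d$ are both large. We count \emph{queries}, each of which returns a gradient $\nabla f_i(w)$ or a Hessian-vector product $\nabla^2f_i(w)v$ of one summand. A \emph{pass} is $N$ queries.

Newton's method is insensitive to the condition number $\kappa$, but one Hessian costs $d$ passes. Variance-reduced methods such as SVRG \citep{jz} have cheap iterations, but their rate is linear and depends on $\kappa$. Stochastic quasi-Newton methods aim to keep the advantages of both. \citet{mnj} proved a linear rate for a stochastic L-BFGS algorithm. They noted that analyses of this kind show no benefit from the curvature information, and they asked whether a stochastic quasi-Newton method can converge superlinearly.

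Incremental quasi-Newton methods give a qualitative answer \citep{iqn}. The best explicit local rate among them is about $(1-1/d)^{k^2/2}$ after $k$ passes \citep{lisr}. These methods store a $d\times d$ matrix for every summand, and their guaranteed contraction per pass drops below $1/2$ only after order $d$ passes. By then the exact Hessian could have been computed. The range that matters for large problems is therefore $T\ll Nd$ queries. It has remained unclear how fast convergence can be there.

We show that, in the regime specified in Theorem~\ref{th:minimax}, the smallest factor by which $T$ queries can reduce the objective error is
\begin{equation}\label{eq:main}
  \Big(\min\Big\{\frac{\kappa}{N},\ \frac{d}{T}\Big\}\Big)^{(1+o(1))\,T/N}.
\end{equation}
The first term is a linear rate, attained by SVRG. The second is superlinear, and we attain it with a new algorithm (Theorem~\ref{th:upper}). The algorithm needs $\widetilde O(N+d)$ queries to get started and keeps a single Hessian approximation. On quadratics, inverse-polynomial accuracy then costs $\widetilde O(N+d)$ queries, compared with $\widetilde O(N\sqrt d)$ from the incremental rate above and $\widetilde O(N+\sqrt{N\kappa})$ for accelerated variance reduction. Our lower bound (Theorem~\ref{th:lower}) holds on quadratics and places no restriction on memory, on computation, or on the form of the iterates. It also shows that curvature information cannot improve the leading order of the SVRG rate until $T$ reaches $Nd/\kappa$.

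\section{The Algorithm}

We write $\lambda$ and $\Lambda$ for lower and upper bounds on the curvature of the summands, and $\kappa=\Lambda/\lambda$. We let $D\in[1,d]$ be a bound on the effective dimension, in the sense that
\[
  \tr\big(I-\lambda\nabla^2f(w)^{-1}\big)\le D\qquad\text{for all }w.
\]
The choice $D=d$ is always valid. Throughout, $c$ and $C$ are positive absolute constants, and $\widetilde O$ hides logarithmic factors.

Algorithm~\ref{alg:main} takes steps $w_{k+1}=w_k-B^{-1}\nabla f(w_k)$, where $B$ is built from random symmetric rank-one (SR1) updates. It rebuilds $B$ whenever $k$ is a power of two, each time more accurately. A parameter $\eta\in(0,1]$ controls the share of queries spent on curvature, and $\delta\in(0,1)$ is the failure probability. We set
\[
  \ell_k=\log\frac{16Ndk}{\delta},\qquad
  \beta_k^2=\min\Big\{\frac1{100},\ \frac{D\ell_k^4}{\eta Nk}\Big\}.
\]
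Building $B$ requires a rough approximation $P$ of the Hessian. The first $P$ comes from a sequence of shifted Hessians, and later ones come from the previous $B$.

\begin{algorithm}
\caption{Sampled SR1}\label{alg:main}
\begin{algorithmic}[1]
\Require initial point $w_1$, parameters $\eta$ and $\delta$
\State Set $P=2\Lambda I$
\For{$\mu=\Lambda,\Lambda/2,\ldots$, ending with the first $\mu\le\lambda$}
  \State Set $P\gets\frac32\,\textsc{Sketch}\big(w_1,\mu,P,\frac13,\delta/(2\log_2(4\kappa))\big)$
\EndFor
\For{$k=1,2,\ldots$}
  \If{$k$ is a power of two}
    \State Set $B\gets\textsc{Sketch}(w_k,0,P,\beta_k,\delta/(4k))$ and $P\gets\frac32B$
  \EndIf
  \State Set $w_{k+1}=w_k-B^{-1}\nabla f(w_k)$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Construction of the Hessian Approximation $B$}

Algorithm~\ref{alg:sketch} approximates $\nabla^2f(w)+\mu I$ to relative error $\beta$. SR1 updates split the Hessian of each summand into positive semidefinite rank-one terms, roughly from largest to smallest. We stop the splitting at a random threshold and reweight the terms found so far. A small term is rarely reached, so the expected work on a summand is governed by its trace. The reweighting makes the estimate nearly unbiased.

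\begin{algorithm}
\caption{$\textsc{Sketch}(w,\mu,P,\beta,\delta)$}\label{alg:sketch}
\begin{algorithmic}[1]
\State Set $\ell=\log(4Nd/\delta)$, $R=c_0\beta^2/\ell^2$, $q=\lceil C_0\ell\rceil$, and $B=(\lambda+\mu)I$
\For{$i=1,\ldots,N$}
  \State Set $E=(\nabla^2f_i(w)-\lambda I)/N$ and $s=\infty$, and draw $u_i$ uniformly from $[0,1]$
  \Loop
    \State Draw $z\sim\mathcal N(0,P^{-1})$ and set $z\gets(P^{-1}E)^qz$
    \State Set $y=Ez$ and $Y=yy^\top/(z^\top y)$, with $Y=0$ if $y=0$
    \State Set $s\gets\min\{s,\,2\tr(P^{-1}Y)\}$
    \If{$s\le R\max\{u_i,1/N\}$} exit the loop \EndIf
    \State Set $E\gets E-Y$ and $B\gets B+\max\{1,R/s\}\,Y$
  \EndLoop
\EndFor
\State \Return $B$
\end{algorithmic}
\end{algorithm}

The absolute constants $c_0$ and $C_0$ are fixed in Section~\ref{sec:pf-sketch}. If more than $4D/R$ terms are added to $B$, we abandon the attempt and start again with fresh randomness. After $\lceil\log_2(2/\delta)\rceil$ abandoned attempts we return $P$.

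The matrix $E$ is never formed. A product with $E$ takes one query, followed by subtracting the terms already found for that summand. We can store $B$ as a $d\times d$ matrix or, as in L-BFGS, as a list of vectors.

\section{Preliminaries}

The first of our two assumptions is that of \citet{mnj}.

\begin{assumption}\label{ass:bounds}
Each $f_i$ is twice continuously differentiable, and $\lambda I\preceq\nabla^2f_i(w)\preceq\Lambda I$ for all $w$, where $\lambda>0$.
\end{assumption}

\begin{assumption}\label{ass:lip}
The Hessian of the average $f$ is $L$-Lipschitz in the operator norm.
\end{assumption}

Let $w_*$ be the minimizer, let $\Delta(w)=f(w)-f(w_*)$, and let $A_*=\nabla^2f(w_*)$. We write $\|v\|_A=(v^\top Av)^{1/2}$ and define
\[
  \|v\|_*=\|v\|_{A_*},\qquad \nu=L\lambda^{-3/2},\qquad \omega(w)=\nu\|w-w_*\|_* .
\]
We say that $B$ is an \emph{$\epsilon$-approximation} of $A$ if $(1-\epsilon)A\preceq B\preceq(1+\epsilon)A$. Since $I\preceq\nabla^2f(w)/\lambda$, Assumption~\ref{ass:lip} shows that
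\begin{equation}\label{eq:stable}
  \nabla^2f(v)\text{ is a }\nu\|v-w\|_{\nabla^2f(w)}\text{-approximation of }\nabla^2f(w).
\end{equation}
The set where $\omega(w)\le1/10$ is the usual region of fast convergence for Newton's method. For a quadratic it is all of $\R^d$.

\begin{lemma}\label{lem:sr1}
Let $E\succeq0$ be nonzero and let $z=E^qg$ with $g\sim\mathcal N(0,I)$. Almost surely, $Y=Ezz^\top E/(z^\top Ez)$ is defined, $0\preceq Y\preceq E$, and $E-Y$ has smaller rank than $E$. With probability at least $1-2^{-q}\sqrt d$, we have $\tr Y\ge\|E\|/2$.
\end{lemma}

Lemma~\ref{lem:sr1} is proved in Section~\ref{sec:pf-sr1}. The next lemma, proved in Section~\ref{sec:pf-sketch}, is the main tool for the upper bound.

\begin{lemma}\label{lem:sketch}
Suppose that Assumption~\ref{ass:bounds} holds. Let $\mu\ge0$, $0<\beta\le1/3$, and $A=\nabla^2f(w)+\mu I$. Algorithm~\ref{alg:sketch} makes $O(N\ell^2+D\ell^4/\beta^2)$ queries and adds $O(D\ell^2/\beta^2)$ rank-one terms per attempt. If $A\preceq P\preceq4A$, then with probability at least $1-\delta$ it returns a $\beta$-approximation of $A$.
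\end{lemma}

We also need a standard estimate for an approximate Newton step.

\begin{lemma}\label{lem:step}
Suppose that Assumptions~\ref{ass:bounds} and~\ref{ass:lip} hold. Let $B$ be a $\beta$-approximation of $\nabla^2f(v)$, where $\beta\le1/10$ and $\omega(w)\le\omega(v)\le1/10$. Then $w^+=w-B^{-1}\nabla f(w)$ satisfies
\[
  \|w^+-w_*\|_*\le\min\{1/3,\ 2\beta+3\omega(v)\}\,\|w-w_*\|_* .
\]
\end{lemma}
\begin{proof}
We have $w^+-w_*=B^{-1}(B-\bar A)(w-w_*)$, where $\bar A$ is the average of $\nabla^2f$ on the segment from $w_*$ to $w$. By \eqref{eq:stable}, $\bar A$ is an $\omega(v)/2$-approximation of $A_*$, and $B$ is a $(\beta+1.1\omega(v))$-approximation of $A_*$. The contraction factor is therefore at most $(\beta+1.6\omega(v))/0.79$, which gives both bounds.
\end{proof}

The first term of \eqref{eq:main} is attained by SVRG with decreasing inner steps. Rates of this type are due to \citet{hannah}. We prove the version with the exponent we need in Section~\ref{sec:pf-svrg}.

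\begin{lemma}\label{lem:svrg}
Suppose that Assumption~\ref{ass:bounds} holds, and let $m\ge8\kappa$ be an integer. From any $w$, an SVRG epoch of $N+2m$ queries produces $w^+$ with $\E\Delta(w^+)\le(32\kappa/m)\Delta(w)$.
\end{lemma}

\section{Convergence Analysis}

\begin{theorem}\label{th:upper}
Suppose that Assumptions~\ref{ass:bounds} and~\ref{ass:lip} hold and that $\omega(w_1)\le1/10$. The first $K$ iterations of Algorithm~\ref{alg:main} use $O(d^2)$ memory and at most
\[
  (1+C\eta)NK+C(N+D)\log^5(2Nd\kappa K/\delta)
\]
queries. With probability at least $1-\delta$, every iteration reduces $\|w_k-w_*\|_*$ by a factor of at least three, and all $k\ge2\log N$ satisfy
\begin{align}
  \|w_{k+1}-w_*\|_*&\le5\Big(\frac{D\ell_k^4}{\eta Nk}\Big)^{1/2}\|w_k-w_*\|_*,\label{eq:q}\\
  \Delta(w_{k+1})&\le2\Big(\frac{70D\ell_k^4}{\eta Nk}\Big)^{k-2\log N}\Delta(w_1).\label{eq:r}
\end{align}
\end{theorem}

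\begin{proof}
The full gradients take $NK$ queries. The first loop makes at most $\log_2(4\kappa)$ calls to \textsc{Sketch}, each with $\beta=1/3$. By Lemma~\ref{lem:sketch}, the call at iteration $k$ costs $O(N\ell_k^2+D\ell_k^4+\eta Nk)$. Summing over powers of two gives the query bound. Only $P$, $B$, and at most $d$ terms of the current summand are stored.

The failure probabilities assigned to the calls sum to at most $\delta$. We may therefore assume that every call whose input satisfies $A\preceq P\preceq4A$ succeeds. We check this condition inductively.

Write $A_\mu=\nabla^2f(w_1)+\mu I$. Initially $A_\Lambda\preceq P\preceq2A_\Lambda$. After the call with shift $\mu$ we have $A_\mu\preceq P\preceq2A_\mu$, and hence $A_{\mu/2}\preceq P\preceq4A_{\mu/2}$. Once $\mu\le\lambda$ we have $A_\mu\preceq2A_0$, so the call at $k=1$ also has a valid input.

While the calls are valid, Lemma~\ref{lem:step} gives contraction by $1/3$, and so
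\begin{equation}\label{eq:crude}
  \omega(w_k)\le3^{1-k}/10 .
\end{equation}
By \eqref{eq:stable}, every $\nabla^2f(w_k)$ is then a $0.1$-approximation of $A_*$, and every $B$ in the second loop is a $0.21$-approximation of $A_*$. Thus $\nabla^2f(w_k)\preceq\frac32B\preceq4\nabla^2f(w_k)$, and the next call is valid.

Now let $k\ge2\log N$, and let $j>k/2$ be the last iteration at which $B$ was rebuilt. By Lemma~\ref{lem:step} and \eqref{eq:crude}, the contraction factor at iteration $k$ is at most $2\beta_j+3^{-j}$. Since $3^j\ge N$ and $3^j\ge j$, we have $3^{-j}\le(Nj)^{-1/2}$. The factor is therefore at most $3(D\ell_k^4/(\eta Nj))^{1/2}$, which proves \eqref{eq:q}.

To obtain \eqref{eq:r}, note that $\Delta(w)$ lies within ten percent of $\frac12\|w-w_*\|_*^2$ when $\omega(w)\le1/10$. If the base in \eqref{eq:r} exceeds one, the claim follows because the distance never increases. Otherwise, multiply the squares of \eqref{eq:q} over the positive integers from $2\log N$ to $k$. There are at least $k-2\log N$ of them, and their geometric mean is at least $(k!)^{1/k}\ge k/e$. Since $25e\le70$, the claim follows.
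\end{proof}

The same proof gives a limited-memory variant. If we never decrease $\beta_k$ below a fixed $\beta\le1/10$, the algorithm stores $M=\widetilde O(D/\beta^2)$ vectors. Each pass eventually multiplies $\Delta$ by $O(\beta^2)=\widetilde O(D/M)$, whatever the condition number.

The assumption on $w_1$ can be removed at a cost that does not depend on the target accuracy.

\begin{corollary}\label{cor:global}
Suppose that Assumptions~\ref{ass:bounds} and~\ref{ass:lip} hold. From any $w_0$, a point with $\omega(w)\le1/10$ can be found with probability at least $1-\delta$ using $\widetilde O((N+D)(1+\nu^2\Delta(w_0)))$ queries.
\end{corollary}

\begin{proof}
We may assume $\nu>0$. Let $h=1/(50\nu)$. At the $j$th point $w$, compute a $0.1$-approximation $B$ of $A=\nabla^2f(w)$ as in the start of Algorithm~\ref{alg:main}, with failure probability $\delta/(2j^2)$. Let $a=\|\nabla f(w)\|_{B^{-1}}$.

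If $a>h$, move to $w-(h/a)B^{-1}\nabla f(w)$. By \eqref{eq:stable}, the Hessian is at most $1.2B$ along this step, so $f$ decreases by at least $ha-0.6h^2\ge0.4h^2$. This happens $O(\nu^2\Delta(w_0))$ times.

If $a\le h$, stop. Let $x=\nu\|w-w_*\|_A$. Integrating \eqref{eq:stable} from $w$ to $w_*$ gives
\[
  \int_0^x\max\{1-t,0\}\,dt\le\nu\|\nabla f(w)\|_{A^{-1}}\le0.021 .
\]
Hence $x\le0.042$ and $\omega(w)\le x\sqrt{1+x}\le1/10$.
\end{proof}

\section{Optimality of the Rate}

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. Suppose that $2/N\le\eta\le1/4$, $N\le T\le c\eta Nd$, $N\le e^d$, $\kappa\ge1/c$, and
\[
  \alpha=\min\{\kappa/N,\ d/T\}\le c .
\]
For every randomized algorithm that makes at most $T$ queries, there are quadratics satisfying Assumption~\ref{ass:bounds} with $\lambda=1$ and $\Lambda=\kappa$ on which, with probability at least $3/4$, the output $\hat w$ satisfies
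\[
  \Delta(\hat w)\ge(c\eta^2\alpha)^{\,2+T/((1-3\eta)N)}\,\Delta(0).
\]
\end{theorem}

The idea is that a summand not queried recently has an uncertain gradient at the current best guess. This uncertainty moves the minimizer in a direction that the algorithm cannot predict.

Let $C_1\ge17$ be a large absolute constant, and choose $c$ small in terms of $C_1$. Set
\[
  r=\Big\lceil\max\Big\{\frac{17d}{\kappa},\ \frac{C_1T}{\eta N}\Big\}\Big\rceil .
\]
The hypotheses give
\begin{equation}\label{eq:r-size}
  2\le r\le\frac d{100},\qquad \frac{\eta\alpha}{2C_1}\le\frac d{Nr}\le\frac1{500}.
\end{equation}
Fix a unit vector $b$, draw independent standard Gaussian matrices $G_i\in\R^{d\times r}$, and let
\[
  f_i(w)=\tfrac12w^\top A_iw-b^\top w,\qquad A_i=I+\tfrac1rG_iG_i^\top,\qquad A=\tfrac1N\textstyle\sum_iA_i .
\]
Any query, including a query for a function value, is answered by one product $A_iv$.

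We give the algorithm more. A query $(i,v)$ reveals $G_i^\top v$ and $G_iG_i^\top v$. Once summand $i$ has been queried more than $r/2$ times, we reveal $G_i$ and call $i$ \emph{retired}. The other summands are \emph{active}. Let $\mathcal F_t$ be the information revealed by the first $t$ queries, and let $V_i$ be the span of the vectors submitted to summand $i$ so far. At time $t$, define
\[
  \bar w=\E[A\mid\mathcal F_t]^{-1}b,\qquad \xi=A\bar w-b,\qquad
  \sigma^2=\frac d{(Nr)^2}\sum_{i\text{ active}}r_i\dist(\bar w,V_i)^2,
\]
where $r_i=r-\dim(G_i^\top V_i)\ge r/2$. Both $\bar w$ and $\sigma$ are determined by $\mathcal F_t$. The following lemma is proved in Section~\ref{sec:pf-spread}.

\begin{lemma}\label{lem:spread}
Fix a deterministic algorithm, and let $U$ be a subspace of dimension at most $r$ determined by $\mathcal F_t$. Conditionally on $\mathcal F_t$, with probability at least $1-C/r$,
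\begin{equation}\label{eq:spread}
  \|\xi\|\le1.2\sigma\qquad\text{and}\qquad\dist(\xi,U)\ge0.8\sigma .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By averaging, it suffices to treat a deterministic algorithm that makes exactly $T$ queries. We show that, with probability at least $3/4$, the random instance satisfies Assumption~\ref{ass:bounds} and the error bound holds.

The singular values of a standard Gaussian $n_1\times n_2$ matrix with $n_1\ge n_2$ lie within $\sqrt{n_2}+x$ of $\sqrt{n_1}$, with probability at least $1-2e^{-x^2/2}$ \citep[Corollary~5.35]{vershynin}. Apply this to each $G_i$ with $x=2\sqrt d$, and to $[G_1\cdots G_N]^\top$ with $x=\sqrt d$. Using \eqref{eq:r-size} and $N\le e^d$, we find that with probability at least $1-4e^{-d/2}$,
\begin{equation}\label{eq:good}
  I\preceq A_i\preceq(17d/r)I\preceq\kappa I\quad\text{for all }i,\qquad\|A-2I\|\le1/5 .
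\end{equation}
In that case $\|A^{-1}-I/2\|\le1/18$. Since $w_*=\bar w-A^{-1}\xi$, the bounds \eqref{eq:spread} and \eqref{eq:good} imply, for $U$ containing $\bar w$,
\begin{equation}\label{eq:far}
  \|w_*-\bar w\|\le\sigma,\qquad\dist(w_*,U)\ge0.4\sigma-1.2\sigma/18=\sigma/3 .
\end{equation}

Let $m=\lceil(1-3\eta)N\rceil$ and $J=\lceil T/m\rceil$. Consider the times $t_j=\min\{jm,T\}$ for $0\le j\le J$, and let $\bar w_j$ and $\sigma_j$ be the values of $\bar w$ and $\sigma$ at time $t_j$. Call an active summand $i$ \emph{lost} at $t_j$ if \eqref{eq:spread} fails for $U=V_i+\spn(\bar w_j)$. By Lemma~\ref{lem:spread} and Markov's inequality, more than $\eta N$ summands are lost at $t_j$ with probability at most $C/(\eta r)$.

We also apply the lemma with $U=\spn(\bar w_j)$ for $j<J$, and with $U=\spn(\bar w_J,\hat w)$ for $j=J$. There are $J+1\le6T/N$ times, so the total failure probability is at most $12CT/(\eta Nr)\le12C/C_1$. Together with the failure probability of \eqref{eq:good}, this is below $1/4$ for large $C_1$ and small $c$. We assume from now on that no failure occurs.

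At most $2T/r\le\eta N/2$ summands ever retire, and $m\le(1-5\eta/2)N$. For each $j<J$, at least $\eta N$ summands therefore never retire, are not lost at $t_j$, and are not queried between $t_j$ and $t_{j+1}$. For each of them $V_i$ is unchanged, and \eqref{eq:far} gives
\[
  \dist(\bar w_{j+1},V_i)\ge\dist(w_*,V_i)-\|w_*-\bar w_{j+1}\|\ge\sigma_j/3-\sigma_{j+1}.
\]
Thus either $\sigma_{j+1}\ge\sigma_j/6$, or
\[
  \sigma_{j+1}^2\ge\frac d{(Nr)^2}\cdot\eta N\cdot\frac r2\cdot\frac{\sigma_j^2}{36}=\gamma\sigma_j^2,
  \qquad\text{where }\gamma=\frac{\eta d}{72Nr}.
\]
Since $\gamma\le1/36$, we have $\sigma_{j+1}^2\ge\gamma\sigma_j^2$ in both cases.

At time zero, $\bar w_0=b/2$ and $\sigma_0^2=d/(4Nr)\ge72\gamma$. At time $T$, \eqref{eq:far} gives $\|\hat w-w_*\|\ge\sigma_J/3$. Because $A\succeq1.8I$, we have $\Delta(0)\le1$ and
\[
  \Delta(\hat w)\ge\sigma_J^2/10\ge\gamma^{J+1}\Delta(0).
\]
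Finally, $\gamma\ge c\eta^2\alpha$ by \eqref{eq:r-size}, and $J+1\le2+T/((1-3\eta)N)$.
\end{proof}

The bound persists in any higher dimension if we add coordinates on which every $A_i$ is the identity. So $d$ may be read as the effective dimension here too.

We now compare the bounds. Let $\varepsilon_*(T)$ be the infimum of those $\varepsilon$ for which some algorithm with $T$ queries achieves $\Delta(\hat w)\le\varepsilon\Delta(w_1)$ with probability at least $1/2$, on every problem that satisfies Assumptions~\ref{ass:bounds} and~\ref{ass:lip} and $\omega(w_1)\le1/10$.

\begin{theorem}\label{th:minimax}
Let $\alpha=\min\{\kappa/N,d/T\}$ and $\mathcal L=\log(2d\kappa T)$. Consider a sequence of parameters with $\kappa\ge C$ and $N\le e^d$ along which
\[
  \frac T{Nd}\to0,\qquad\frac T{N\mathcal L^5}\to\infty,\qquad\frac{\log(1/\alpha)}{\log\mathcal L}\to\infty .
\]
Then $\varepsilon_*(T)=\alpha^{(1+o(1))T/N}$. The same holds for the subclass of quadratics.
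\end{theorem}

For example, the three limits hold if, for some fixed $a>0$, we have $(N+d)^{1+a}\le T\le(Nd)^{1-a}$ and $\kappa\le T^{1/a}$ as $T\to\infty$.

\begin{proof}
We have $\mathcal L\to\infty$, and every fixed power of $\mathcal L$ is $\alpha^{o(1)}$. Also $\alpha\to0$ and $\alpha\ge1/N$, so $N\to\infty$.

Suppose that $\alpha=d/T$. Run Algorithm~\ref{alg:main} with $D=d$, $\delta=1/2$, and $\eta=1/\mathcal L$. Since $(N+d)\mathcal L^5=o(T)$, it completes $(1-o(1))T/N$ iterations. The base in \eqref{eq:r} is $\alpha^{1-o(1)}$, and $\log N=o(T/N)$. This gives the upper bound.

Suppose instead that $\alpha=\kappa/N$. Apply Lemma~\ref{lem:svrg} with $m=\lceil N/\mathcal L\rceil$. There are $(1-o(1))T/N$ epochs, each with factor $\alpha^{1-o(1)}$, and Markov's inequality gives the upper bound.

For the lower bound, apply Theorem~\ref{th:lower} with $\eta=\max\{1/\mathcal L,\ \sqrt{T/(Nd)},\ 2/N\}$. Then $\eta\to0$, $T\le\eta^2Nd$, and $\eta=\alpha^{o(1)}$.
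\end{proof}

\section{Related Work}

\citet{byrd} used Hessian-vector products in stochastic L-BFGS, and \citet{mnj} combined that approach with SVRG. The closest superlinear results are for incremental methods. \citet{iqn} proved asymptotic superlinear convergence, and \citet{lahoti} and \citet{lisr} gave explicit local rates. For BFGS, \citet{rn-new} proved a local rate of the form $(Cd\log\kappa/k)^{k/2}$. When BFGS is applied to \eqref{eq:erm} we have $k=T/N$, so this base exceeds ours by a factor of about $N$. Greedy and random SR1 updates were analyzed by \citet{rn-greedy} and \citet{lin}.

Newton methods with increasingly accurate random Hessians are known to converge superlinearly \citep{roosta,na}. Combined with sketching or variance reduction, they reach contraction factors that improve with $N/d$ \citep{pilanci,svrn}. These results use full Hessians of the summands, each worth $d$ queries, or explicit factorizations of them. Recent global bounds for convex finite sums by \citet{tsedenov} and \citet{zhang} also use a second-order oracle.

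Lemma~\ref{lem:sketch} combines several known ideas. Sampling rank-one terms by leverage is due to \citet{spielman}, and \citet{silva} sparsify sums of positive semidefinite matrices. \citet{ghadiri} use block leverage scores for distributed regression, where each machine holds its factor explicitly. The sequence of shifts follows \citet{lmp} and \citet{kapralov}. The power method estimate is in the style of \citet{kw}, and unbiased estimation by random truncation appears in \citet{rhee}. Our addition is to truncate the SR1 expansion at random, which yields $\widetilde O(N+D/\beta^2)$ queries from matrix-vector access alone.

\citet{ws} proved the lower bound $\Omega(N+\sqrt{N\kappa}\log(1/\varepsilon))$ for randomized algorithms in high dimension, and \citet{katyusha} gave an accelerated method with complexity $O((N+\sqrt{N\kappa})\log(1/\varepsilon))$. When $\kappa\ll N$, that lower bound does not identify the contraction per pass. \citet{hannah} identified it up to a constant in the exponent for oblivious algorithms, a class that excludes quasi-Newton methods. Our use of the conditional law of a Wishart matrix follows \citet{bhsw}, who treated a single quadratic.

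\section{Proofs of Preliminaries}

\subsection{Proof of Lemma~\ref{lem:sr1}}\label{sec:pf-sr1}

Almost surely $Ez\ne0$, so $z^\top Ez>0$. The Cauchy--Schwarz inequality for the form $E$ gives $Y\preceq E$. The kernel of $E-Y$ contains both the kernel of $E$ and the vector $z$, so the rank drops.

Scale $E$ so that its eigenvalues are $1=x_1\ge\cdots\ge x_d\ge0$, and work in its eigenbasis. Then $\tr Y\ge1/2$ exactly when $\sum_jx_j^{2q+1}(x_j-\frac12)g_j^2\ge0$. This sum is at least
\[
  \tfrac12g_1^2-2^{-2q-2}\textstyle\sum_{j\ge2}g_j^2 .
\]
Since $\mathbb P(|g_1|<t)\le t$, the last expression is negative with probability at most $2^{-q}\,\E(\sum_{j\ge2}g_j^2)^{1/2}\le2^{-q}\sqrt d$. \qed

\subsection{Proof of Lemma~\ref{lem:sketch}}\label{sec:pf-sketch}

An attempt runs the inner loop at most $N+4D/R+1$ times, at $q+1$ queries each, and there are $O(\ell)$ attempts. This gives the cost bounds.

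Now assume $A\preceq P\preceq4A$. After conjugating by $P^{-1/2}$, the algorithm runs with $P=I$ on the matrices
\[
  S_i=P^{-1/2}(\nabla^2f_i(w)-\lambda I)P^{-1/2}/N\succeq0 .
\]
Since $P\succeq\nabla^2f(w)$, we have $\sum_iS_i\preceq I$ and $\sum_i\tr S_i\le D$.

Fix an attempt, and imagine continuing each inner loop until $E=0$, regardless of $u_i$ and of the limit on the number of terms. By Lemma~\ref{lem:sr1}, this takes at most $d$ nonzero steps. It gives a decomposition $S_i=\sum_jY_{ij}$ and numbers $s_{i1}\ge s_{i2}\ge\cdots$, none of which depend on $u_i$. Unless the attempt is abandoned, summand $i$ contributes
\[
  X_i=\sum_j\mathbf 1\big\{s_{ij}>R\max\{u_i,1/N\}\big\}\max\{1,R/s_{ij}\}\,Y_{ij}.
\]
Because $P\preceq4A$, the output is a $\beta$-approximation of $A$ whenever
\begin{equation}\label{eq:goal}
  \big\|\textstyle\sum_i(X_i-S_i)\big\|\le\beta/4 .
\end{equation}

The term $Y_{ij}$ is included with probability at most $s_{ij}/R\le2\tr Y_{ij}/R$. The expected number of included terms is thus at most $2D/R$. Each attempt is abandoned with probability at most $1/2$, and all are abandoned with probability at most $\delta/2$.

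For large $C_0$, Lemma~\ref{lem:sr1} and a union bound show that, except with probability $\delta^2/8$, every step of this attempt has $2\tr Y\ge\|E\|$. The residuals $E$ decrease, so in that event
\begin{equation}\label{eq:tail}
  \textstyle\sum_{l\ge j}Y_{il}\preceq s_{ij}I\qquad\text{for all }i,j .
\end{equation}
Condition on Gaussian vectors for which \eqref{eq:tail} holds. Only the independent variables $u_i$ remain random, and the terms fall into three groups.

Terms with $s_{ij}>R$ are always included with weight one, so they cause no error.

Terms with $s_{ij}\le R/N$ are never included. By \eqref{eq:tail} they sum to at most $(R/N)I$ for each $i$. Their total error is at most $R$, which is at most $\beta/8$ for small $c_0$.

Each remaining term is included with probability $s_{ij}/R$ and weight $R/s_{ij}$, so it is estimated without bias. Let $X_i'$ be the part of $X_i$ formed by these terms. Divide them into the ranges $2^{-a-1}R<s_{ij}\le2^{-a}R$ for integers $0\le a<\log_2N$. By \eqref{eq:tail}, the terms in range $a$ sum to at most $2^{-a}RI$, and their weights are at most $2^{a+1}$. Therefore
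\[
  0\preceq X_i'\preceq QI,\qquad\text{where }Q=4R\ell\ge2R\lceil\log_2N\rceil .
\]
It follows that $\sum_i\E(X_i')^2\preceq Q\sum_iS_i\preceq QI$.

The matrix Bernstein inequality \citep[Theorem~1.4]{tropp} states that independent, centered, symmetric $d\times d$ matrices $Z_i$ with $\|Z_i\|\le Q$ and $\|\sum_i\E Z_i^2\|\le v$ satisfy
\[
  \mathbb P\big(\|\textstyle\sum_iZ_i\|\ge t\big)\le2d\exp\big(-t^2/(2v+2Qt/3)\big).
\]
Take $Z_i=X_i'-\E X_i'$, $v=Q$, and $t=\beta/8$. The probability is at most $2d\exp(-\ell/(768c_0))$, which is at most $\delta^2/8$ for small $c_0$.

Thus \eqref{eq:goal} fails with probability at most $\delta^2/4$ in each attempt. There are at most $2/\delta$ attempts, and a union bound completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:svrg}}\label{sec:pf-svrg}

Set $x_0=w$ and $x_{t+1}=x_t-h_tv_t$. Here $v_t=\nabla f_i(x_t)-\nabla f_i(w)+\nabla f(w)$ for a uniformly random $i$, and $h_t=2/(\lambda s_t)$ with $s_t=t+8\kappa$. We use the bound
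\[
  \E[\|v_t\|^2\mid x_t]\le4\Lambda(\Delta(x_t)+\Delta(w))
\]
of \citet{jz}, which is Lemma~6 of \citet{mnj}. Let $a_t=\E\|x_t-w_*\|^2$. Strong convexity and $h_t\le1/(4\Lambda)$ give
\[
  a_{t+1}\le(1-\lambda h_t)a_t-h_t\E\Delta(x_t)+4\Lambda h_t^2\Delta(w).
\]
Multiplying by $(s_t-1)/h_t$, we obtain
\[
  (s_t-1)\E\Delta(x_t)\le\tfrac\lambda2\big[(s_t-1)(s_t-2)a_t-s_t(s_t-1)a_{t+1}\big]+8\kappa\Delta(w).
\]
Sum over $0\le t<m$. The bracket telescopes and $\frac\lambda2a_0\le\Delta(w)$, so the right side is at most $(64\kappa^2+8\kappa m)\Delta(w)\le16\kappa m\Delta(w)$. The weights $s_t-1$ sum to at least $m^2/2$. Let $w^+$ be the average of the $x_t$ with these weights, and use convexity. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}\label{sec:pf-spread}

For an active summand, let $W_i=G_i^\top V_i$. Let $\widetilde G_i=\Pi_{V_i^\perp}G_i\Pi_{W_i^\perp}$, where $\Pi$ denotes orthogonal projection. A query reveals first $x=G_i^\top v$ and then $G_ix$. Each is a linear function of $G_i$ whose coefficients are determined by earlier information. Together these functions determine $\Pi_{V_i}G_i$ and $G_i\Pi_{W_i}$, and nothing else about $G_i$.

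By induction on the queries, the matrices $\widetilde G_i$ are therefore conditionally independent given $\mathcal F_t$, and each is standard Gaussian on $V_i^\perp\otimes W_i^\perp$. Since $\Pi_{V_i}G_i\Pi_{W_i^\perp}=0$, we have
\[
  G_iG_i^\top=G_i\Pi_{W_i}G_i^\top+\widetilde G_i\widetilde G_i^\top,
\]
and the first term is known. All probabilities below are conditional on $\mathcal F_t$, and all sums run over active summands.

Let $p_i=\Pi_{V_i^\perp}\bar w$. Splitting $\widetilde G_i$ into its parts parallel and orthogonal to $p_i$ gives
\[
  \widetilde G_i\widetilde G_i^\top\bar w=\chi_ip_i+\sqrt{\chi_i}\,\|p_i\|\,g_i .
\]
Here $\chi_i$ is chi-squared with $r_i$ degrees of freedom, $g_i$ is standard Gaussian on $(V_i+\spn(\bar w))^\perp$, and all of these variables are independent. Since $\xi=(A-\E[A\mid\mathcal F_t])\bar w$, we get $\xi=\xi'+\xi''$, where
\[
  \xi'=\frac1{Nr}\sum_i(\chi_i-r_i)p_i,\qquad
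  \xi''=\frac1{Nr}\sum_i\sqrt{\chi_i}\,\|p_i\|\,g_i .
\]
If $\sigma=0$ then $\xi=0$, so assume $\sigma>0$. We have $\E\|\xi'\|^2=2\sigma^2/d$, and hence $\|\xi'\|\le0.1\sigma$ except with probability $C/d$.

Let $v=(Nr)^{-2}\sum_i\chi_i\|p_i\|^2$. Its mean is $\sigma^2/d$. Because $r_i\ge r/2$, its variance is
\[
  \frac2{(Nr)^4}\sum_ir_i\|p_i\|^4\le\frac4r\Big(\frac{\sigma^2}d\Big)^2 .
\]
Thus $0.9\sigma^2\le dv\le1.1\sigma^2$ except with probability $C/r$.

Given the $\chi_i$, the vector $\xi''$ is centered Gaussian with covariance at most $vI$. Each $g_i$ lies in a subspace of codimension at most $r$, and $U^\perp$ has codimension at most $r$. The product of the two projections has trace at least $d-2r\ge0.98d$. Consequently $\|\xi''\|^2$ has mean at most $dv$, while $\dist(\xi'',U)^2$ has mean at least $0.98dv$. Both have variance at most $2dv^2$. By Chebyshev's inequality, except with probability $C/d$,
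\[
  \|\xi''\|^2\le1.1dv\qquad\text{and}\qquad\dist(\xi'',U)^2\ge0.9dv .
\]
Outside all of these exceptional events, $\|\xi''\|\le1.1\sigma$ and $\dist(\xi'',U)\ge0.9\sigma$. Adding $\xi'$ gives \eqref{eq:spread}. \qed

\section{Discussion}

A stochastic quasi-Newton method can converge superlinearly long before it could have computed one Hessian. Formula \eqref{eq:main} gives the optimal rate at which it can do so. It also shows that the leading order of the rate needs neither a curvature matrix for each summand nor a combination of curvature and variance reduction.

The results have limits. The bounds differ by logarithmic factors in the base and by a start-up cost of $\widetilde O(N+d)$ queries, so they are not sharp when $\min\{\kappa/N,d/T\}$ is close to one. They are also not sharp beyond $Nd$ queries, where exact Hessians become affordable. We do not claim that the global phase in Corollary~\ref{cor:global} is optimal.

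We count queries in exact arithmetic and report no experiments. A Hessian-vector query also entails up to $O(d^2)$ arithmetic, and each new $B$ must be factored. On quadratics, gradient differences supply the Hessian-vector products exactly, but we have not analyzed finite-difference errors for other functions.

The main open question concerns memory. Our limited-memory variant reduces the error by a factor of $\widetilde O(D/M)$ per pass using $M$ vectors. We do not know whether any method that stores far fewer than $D$ vectors can avoid a polynomial dependence on $\kappa$ with $\widetilde O(N+D)$ queries.

\end{document}
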